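\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ree}{Re}

\title[Higher Regularity: A Short Proof]{The Variable Coefficient Thin Obstacle Problem: A Short Proof of Higher Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Koch, R\"uland and Shi on the regular free boundary in the thin obstacle problem. The free boundary is $C^{1,1-\frac{n+1}{p}}$ for $W^{1,p}$ metrics, $C^{k+1,\gamma}$ for $C^{k,\gamma}$ metrics and analytic for analytic metrics. Inhomogeneities are covered by the same argument. The proof uses no Hodograph--Legendre transform and no degenerate elliptic equation. It rests on one estimate for the uniformly elliptic Dirichlet--Neumann problem, and on one application of the implicit function theorem to an equation for the free boundary whose linearization is the identity.
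\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the smoothness of the free boundary in the \emph{thin obstacle} or \emph{Signorini problem}
\begin{equation}\label{eq:thin}
\begin{split}
\dv(A\nabla w)&=f \quad\mbox{in } B_1^+,\\
w\geq 0,\quad a^{n+1,j}\p_jw\leq 0,\quad w\,a^{n+1,j}\p_jw&=0\quad\mbox{on } B_1'.
\end{split}
\end{equation}
Here $B_1^+$ is the upper half of the unit ball in $\R^{n+1}$ and $B_1'$ is the flat part of its boundary. The metric $A=(a^{ij})$ is symmetric and uniformly elliptic. The \emph{contact set} is $\Lambda_w:=\{x\in B_1': w(x)=0\}$, and its relative boundary $\Gamma_w$ is the \emph{free boundary}. The \emph{regular free boundary} $\Gamma_{3/2}(w)$ consists of the points $x_0\in\Gamma_w$ with
\[
\lim_{r\to0}\frac{\ln\big(r^{-\frac{n+1}{2}}\|w\|_{L^2(B_r^+(x_0))}\big)}{\ln r}=\frac32 .
\]
Near such a point, $\Gamma_w$ is a $C^{1,\alpha}$ graph for some small $\alpha>0$, and $w$ is asymptotic to a multiple of $\Ree(x_n+\ii x_{n+1})^{3/2}$ in suitable coordinates \cite{KRSI}. Koch, R\"uland and Shi \cite{KRS} started from these facts and determined how the regularity of the graph depends on that of the data. We start from the same facts and use no result of \cite{KRS}.

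\subsection{Main results and ideas}
Our main purpose is a new proof of the following theorem, which is Theorem 1 of \cite{KRS}.

\begin{thm}\label{thm:hom}
Let $w$ solve \eqref{eq:thin} with $f=0$ and $A\in W^{1,p}(B_1^+)$, $p\in(n+1,\infty]$. Then $\Gamma_{3/2}(w)$ is locally a graph, which is
\begin{itemize}
\item[(i)] $C^{1,1-\frac{n+1}{p}}$ if $p<\infty$, and $C^{1,\beta}$ for every $\beta<1$ if $p=\infty$;
\item[(ii)] $C^{k+1,\gamma}$ if $A\in C^{k,\gamma}$ with $k\geq1$ and $\gamma\in(0,1)$;
\item[(iii)] real analytic if $A$ is real analytic.
\end{itemize}
\end{thm}

Inhomogeneities require no extra work. We write $\mathcal C^\sigma$ for the H\"older--Zygmund class, which equals $C^{[\sigma],\sigma-[\sigma]}$ when $\sigma$ is not an integer.

\begin{thm}\label{thm:inhom}
Let $w$ solve \eqref{eq:thin} with $A\in W^{1,p}(B_1^+)$ and $f\in L^p(B_1^+)$, $p\in(2(n+1),\infty]$. Then $\Gamma_{3/2}(w)$ is locally a graph, which is
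\begin{itemize}
\item[(i)] $C^{1,\frac12-\frac{n+1}{p}}$;
\item[(ii)] $\mathcal C^{k+\gamma+\frac12}$ if $A\in C^{k,\gamma}$ and $f\in C^{k-1,\gamma}$ with $k\geq1$ and $\gamma\in(0,1]$;
\item[(iii)] real analytic if $A$ and $f$ are real analytic.
\end{itemize}
\end{thm}

This is Theorem 2 of \cite{KRS}, with one difference. For $\gamma=\frac12$ the class in (ii) is written there as $C^{k+1,0}$, whereas we obtain the Zygmund class $\mathcal C^{k+1}$. Example \ref{ex:half} shows that $\mathcal C^{k+1}$ cannot in general be replaced by $C^{k+1}$.

The proof is built on four observations.

\medskip
\emph{An equation for the graph.} Let $\Gamma_w=\{x_n=g(x'')\}$. The derivatives $\p_1w,\dots,\p_nw$ solve a linear Dirichlet--Neumann problem. On the flat boundary they behave like $b_j(x'')(x_n-g(x''))_+^{1/2}$, and
\begin{equation}\label{eq:idea}
\nabla g+(b_1,\dots,b_{n-1})/b_n=0 .
\end{equation}
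The linear problem can be solved for any competitor graph, so \eqref{eq:idea} is an equation for $g$ alone. For the model solution, $\p_1w,\dots,\p_{n-1}w$ vanish. With these data $b_1,\dots,b_{n-1}$ vanish for \emph{every} competitor. Hence \eqref{eq:idea} reduces to $\nabla g=0$ at the model, and there is no linearization to compute.

\medskip
\emph{Complex coefficients.} The singular exponent of the Dirichlet--Neumann problem is $\frac12$ for every complex symmetric matrix near the identity. Thus one Campanato iteration bounds the $b_j$ in $C^\alpha$ for complex coefficients. Holomorphic dependence on all data follows from this bound. The implicit function theorem, with a localized translation as parameter, then gives analyticity.

\medskip
\emph{H\"older metrics.} The same implicit function depends on the data in a Lipschitz way. Replacing $A$ by its Taylor polynomial at scale $r$ therefore produces an analytic graph within $O(r^{k+1+\gamma})$ of $g$. A telescoping sum yields the sharp exponent.

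\medskip
\emph{Sobolev metrics.} By \eqref{eq:idea}, the combination $\p_iw+\p_ig(x_0'')\p_nw$ has no square root term at $x_0$. Freezing the coefficients in its equation doubles the H\"older exponent of $\nabla g$, until the integrability of $\nabla A$ and $f$ stops the gain.

\subsection{Literature and related results}
For the Laplacian, the regular free boundary was shown to be $C^{1,\alpha}$ by Athanasopoulos, Caffarelli and Salsa \cite{ACS}, smooth by De Silva and Savin \cite{DSS}, and analytic by Koch, Petrosyan and Shi \cite{KPS}. For variable coefficients, $C^{1,\alpha}$ regularity is proved in \cite{GPS,KRSI,RS}. The only earlier proof of Theorem \ref{thm:hom} that we know is the one in \cite{KRS}. It transforms \eqref{eq:thin} into a fully nonlinear equation of Baouendi--Grushin type in a quarter space, develops a Schauder theory in adapted spaces, and splits the solution to treat Sobolev metrics.

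The identity \eqref{eq:idea} underlies the boundary Harnack approach of \cite{ACS,DSS}. Closest to our setting is the work of Zhang \cite{Z1}. Through a degenerate equation for $\p_iw/\p_nw$, he obtains $C^{2,\alpha}$ regularity, $\alpha<\frac12$, for a class of variable coefficients. For the classical obstacle problem he reaches analyticity in this way \cite{Z2}; see also \cite{TTV}. He points out in \cite{Z1} that the dependence of the singular function on the coefficients obstructs further differentiation. We differentiate \eqref{eq:thin} only once, and we need no equation for the quotient.

Several of our tools are borrowed. Introducing translations as parameters is Angenent's trick \cite{An}. It was localized in \cite{EPS} and is also used in \cite{KRS}. The comparison with smooth solutions at successive scales follows X.-J.~Wang's proof of the Schauder estimates \cite{Wa}. Proposition \ref{prop:edge} is proved by Campanato's method, and related estimates for real coefficients appear in \cite{DSS,Z1}. The stability of the exponent $\frac12$ is familiar from crack problems \cite{CDD}.

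\subsection{Outline of the article}
Section \ref{sec:prelim} states the known results that we use and fixes the notation. Section \ref{sec:linear} treats the linear problem and derives \eqref{eq:idea}. Parts (ii) and (iii) of both theorems are proved in Section \ref{sec:ift}, and part (i) in Section \ref{sec:sob}. The Appendix contains the Campanato iteration.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and normalizations}
We assume $n\geq2$, since for $n=1$ the regular free boundary is discrete. Set
\[
W(x):=\tfrac23\Ree(x_n+\ii x_{n+1})^{3/2},\qquad U:=\p_nW=\Ree(x_n+\ii x_{n+1})^{1/2}.
\]
For $x_0\in\Gamma_w$, problem \eqref{eq:thin} is invariant under the rescaling
\[
w_{x_0,r}:=r^{-3/2}w(x_0+r\,\cdot),\quad A_{x_0,r}:=A(x_0+r\,\cdot),\quad f_{x_0,r}:=r^{1/2}f(x_0+r\,\cdot).
\]
The following proposition contains all that we use from the theory of \eqref{eq:thin}.

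\begin{prop}[{\cite[Theorem 1, Proposition 4.6 and, for $f\neq0$, Section 5]{KRSI}}]\label{prop:known}
Let $w$ be as in Theorem \ref{thm:hom} or \ref{thm:inhom}, and let $0\in\Gamma_{3/2}(w)$. After a linear change of variables preserving the upper half space, and multiplication of $w$ and $f$ by a positive constant, $A(0)=I$ and the following hold.
\begin{itemize}
\item[(K1)] Near the origin, $w\in C^1\cap H^2$ up to the flat boundary, and
\[
\Lambda_w=\{x_n\leq g(x_1,\dots,x_{n-1}),\ x_{n+1}=0\}.
\]
Here $g\in C^{1,\alpha}$ for some $\alpha>0$, $g(0)=0$ and $\nabla g(0)=0$.
\item[(K2)] $w_{x_0,r}\to W$ in $C^1(\overline{B_2^+})$ as $r\to0$ and $x_0\to0$ along $\Gamma_w$.
\end{itemize}
\end{prop}

The $C^1\cap H^2$ regularity is classical \cite{U}, and (K2) is the qualitative part of the leading order expansion in \cite{KRSI}. That article works with $a^{i,n+1}=0$ on $B_1'$ for $i\leq n$, which is arranged by a $W^{2,p}$ change of variables. Undoing this change preserves the proposition, and we do not impose that normalization. Since all claims are local, we may replace $w$ by $w_{0,r}$ with $r$ small whenever convenient.

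\subsection{Notation}
\begin{itemize}
\item We write $y=(y'',z)$ with $y''\in\R^{n-1}$ and $z=(y_n,y_{n+1})$. The \emph{edge} $E:=\{z=0\}$ is identified with $\R^{n-1}$, and $\Lambda_0:=\{y_n\leq0,\ y_{n+1}=0\}$.
\item $B_\rho^+$, $B_\rho'$ and $B_\rho''$ are the intersections of the ball $B_\rho$ with $\{y_{n+1}>0\}$, $\{y_{n+1}=0\}$ and $E$. Complex balls are denoted by $\mathbb B_\rho$.
\item Function spaces are complex. The dot product is bilinear, and a matrix is \emph{symmetric} if it equals its transpose.
\item For $y_0\in E$ we put
\[
N_\rho(F;y_0):=\Big(\rho^{-n}\int_{B_\rho^+(y_0)}|F|^2\Big)^{1/2},
\]
and omit $y_0$ if $y_0=0$. Note that $N_\rho(\nabla U;y_0)$ is a constant.
\item $H_0$ is the space of functions in $H^1(B_\rho^+)$ with zero trace on $\Lambda_0$ and on $\p B_\rho$. Restrictions of functions in $C_c^\infty(B_\rho\setminus\Lambda_0)$ are dense in it.
\item Matrix fields and vector fields are pulled back by
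\[
\Psi^*A:=\det(D\Psi)\,D\Psi^{-1}(A\circ\Psi)D\Psi^{-T},\qquad \Psi^*F:=\det(D\Psi)\,D\Psi^{-1}(F\circ\Psi).
\]
For an orientation preserving $C^1$ diffeomorphism $\Psi$ we have $(\Psi^*A)\nabla(u\circ\Psi)=\Psi^*(A\nabla u)$ and $\int\Psi^*F\cdot\nabla(\varphi\circ\Psi)=\int F\cdot\nabla\varphi$. Thus $\Psi$ transports weak solutions to weak solutions.
\item A continuous function $g$ is locally in $\mathcal C^\sigma$ if, for some integer $m>\sigma$, its $m$-th differences satisfy $|\Delta_h^mg|\leq C|h|^\sigma$ locally uniformly. See \cite{Tr} for the equivalence with the H\"older classes.
\end{itemize}

\subsection{The differentiated equation}
A function $u\in H^1(B_\rho^+)$ \emph{solves the mixed problem for $(M,F)$} if it has zero trace on $\Lambda_0$ and
\[
\int_{B_\rho^+}(M\nabla u+F)\cdot\nabla\varphi=0\quad\mbox{for all }\varphi\in H_0 .
\]
Let $D=(M,M_1,\dots,M_n,F_0,\dots,F_n)$ be a tuple of symmetric matrix fields and vector fields. We say that $v=(v_0,\dots,v_n)$ \emph{solves the mixed system for $D$} if $v_0$ solves the mixed problem for $(M,F_0)$, and $v_j$ solves it for $(M,M_j\nabla v_0+F_j)$, $1\leq j\leq n$. To data $(A,f)$ we attach the tuple
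\[
\mathcal D(A,f):=\Big(A,\ \p_1A,\dots,\p_nA,\ -e_n\!\int_0^{x_n}\!f(x'',t,x_{n+1})\,dt,\ -fe_1,\dots,-fe_n\Big),
\]
which is linear in $(A,f)$.

We flatten the free boundary by $\Phi_g(y):=y+g(y'')e_n$ and set
\begin{equation}\label{eq:v}
v:=(w,\p_1w,\dots,\p_nw)\circ\Phi_g .
\end{equation}
Test \eqref{eq:thin} with $\varphi$ and with $\p_j\varphi$, $j\leq n$, where $\varphi$ is supported away from $\Lambda_w$, and integrate by parts in $x_j$. By (K1), this shows that near the origin $v$ solves the mixed system for $\Phi_g^*\mathcal D(A,f)$.

We call $S=(g,v)$ the \emph{pair} of $w$, and write $S_{x_0,r}$ for the pair of $w_{x_0,r}$. The pair of $W$ is $S^*:=(0,(W,0,\dots,0,U))$. Pairs are measured in
\[
\mathcal X:=C^{1,\alpha}(\overline{B_1''})\times\mathcal V,\qquad \mathcal V:=\{v\in H^1(B_1^+)^{n+1}: v=0\mbox{ on }\Lambda_0\}.
\]

\section{The Linear Mixed Problem}\label{sec:linear}

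In this section we study the coefficient of the square root singularity at the edge, and we express $\nabla g$ through it.

\subsection{Expansion at the edge}
Let $M=(m^{ij})$ be a constant complex symmetric matrix close to $I$. Let $\lambda_\pm$ be the roots near $\pm\ii$ of $m^{nn}+2m^{n,n+1}\lambda+m^{n+1,n+1}\lambda^2=0$. Using the principal branch, define
\[
U_M(y):=\tfrac12(y_n+\lambda_+y_{n+1})^{1/2}+\tfrac12(y_n+\lambda_-y_{n+1})^{1/2}.
\]
Both terms solve $\dv(M\nabla u)=0$ in $\{y_{n+1}>0\}$, and they cancel on $\Lambda_0$. On the rest of $\{y_{n+1}=0\}$ the conormal derivative vanishes, because $m^{n+1,n+1}(\lambda_++\lambda_-)=-2m^{n,n+1}$. As $|\nabla U_M|\leq C|z|^{-1/2}$, the function $U_M$ solves the mixed problem for $(M,0)$. Moreover,
\begin{equation}\label{eq:UM}
|\nabla U_M-\nabla U|\leq C|M-I|\,|z|^{-1/2},\qquad U_M=(y_n)_+^{1/2}\ \mbox{ on }\{y_{n+1}=0\}.
\end{equation}
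The trace of $U_M$ does not depend on $M$. We can therefore define the singular coefficient without reference to an equation.

\begin{defi}\label{def:K}
A function $u\in H^1$ has \emph{edge coefficient} $Ku(y_0)=b$ at $y_0\in E$ if
\[
\rho^{-1/2}\fint_{B_\rho'(y_0)}|u-b\,(y_n)_+^{1/2}|\to0\quad\mbox{as }\rho\to0.
\]
\end{defi}

The number $b$ is unique and depends linearly on $u$. If $\Theta(y)=(\tau(y''),z)$ near $E$ for a diffeomorphism $\tau$, then $K(u\circ\Theta)=(Ku)\circ\tau$.

The next proposition is the only estimate at the edge that we need. Its proof is in the Appendix.

\begin{prop}\label{prop:edge}
For $\alpha\in(0,1)$ there are $\epsilon,C>0$, depending only on $n$ and $\alpha$, with the following property. Let $y_0\in E$ and $R\leq1$. Let $u$ solve the mixed problem for $(M,F)$ in $B_R^+(y_0)$, where $M$ is complex symmetric and $\|M-I\|_{C^\alpha}\leq\epsilon$. Assume that
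\[
N_R(\nabla u;y_0)\leq L,\qquad N_\rho(F;y_0)\leq L(\rho/R)^\alpha\quad\mbox{for }\rho\leq R .
\]
Then $b=Ku(y_0)$ exists, $|b|\leq CL$, and for $\rho\leq R$
\begin{equation}\label{eq:edge}
N_\rho(\nabla u-b\nabla U_{M(y_0)};y_0)+\rho^{-1/2}\fint_{B_\rho'(y_0)}|u-b\,(y_n)_+^{1/2}|\leq CL(\rho/R)^\alpha .
\end{equation}
If the hypotheses also hold at $y_1\in E$ with $|y_1-y_0|\leq R/2$, then
\begin{equation}\label{eq:Khol}
|Ku(y_1)-Ku(y_0)|\leq CL(|y_1-y_0|/R)^\alpha .
\end{equation}
\end{prop}

\subsection{Holomorphic dependence on the data}
We use the following standard criterion.
\begin{itemize}
\item[(H)] A locally bounded map from an open subset of a complex Banach space into a space $C^\alpha$ is holomorphic if its value at each point is holomorphic.
\end{itemize}
Indeed, Cauchy's estimates for the point values and for the H\"older quotients bound the Taylor remainders in the $C^\alpha$ norm.

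Let $\alpha\in(0,\frac12]$. Let $\mathcal Y$ be the Banach space of tuples $D$ on $B_1^+$ whose matrix fields are symmetric and $C^\alpha$, and whose vector fields are bounded. Put $D^*:=(I,0,\dots,0)$.

\begin{prop}\label{prop:holo}
For $D\in\mathcal Y$ near $D^*$ and $v\in\mathcal V$, there is a unique solution $V$ of the mixed system for $D$ with $V-v\in H_0^{n+1}$. Its edge coefficients exist on $\overline{B_{1/2}''}$, and the map
\[
(D,v)\mapsto(V,KV)\in\mathcal V\times C^\alpha(\overline{B_{1/2}''})^{n+1}
\]
is holomorphic.
\end{prop}

\begin{proof}
\emph{Step 1: A single equation.} Let $\|M-I\|_{C^\alpha}$ be small and $F\in L^\infty$. By the Lax--Milgram lemma, the mixed problem for $(M,F)$ has a unique solution $u$ with $u-v_0\in H_0$. It depends holomorphically on $(M,F,v_0)$ as an element of $H^1$, since the inversion of bounded operators is holomorphic.

We have $N_\rho(F;y_0)\leq C\rho^{1/2}\|F\|_{L^\infty}$. Hence Proposition \ref{prop:edge} applies with $R=\frac12$ at each $y_0\in\overline{B_{1/2}''}$, and it bounds $Ku$ in $C^\alpha$ locally uniformly in the data. By \eqref{eq:edge}, $Ku(y_0)$ is the locally uniform limit, as $\rho\to0$, of the holomorphic functions
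\[
\int_{B'_\rho(y_0)}u\ \Big/\int_{B'_\rho(y_0)}(y_n)_+^{1/2}.
\]
By (H), $Ku\in C^\alpha$ is holomorphic in the data.

\emph{Step 2: The system.} The system is triangular, so $V$ exists and is unique. Step 1 covers $V_0$. For $j\geq1$ and $|t|<2$, let $u^t$ solve the mixed problem for $(M+tM_j,F_0+tF_j)$ with $u^t-v_0-tv_j\in H_0$. Differentiating the weak formulation at $t=0$ gives
\[
V_j=\p_tu^t|_{t=0}=\frac1{2\pi\ii}\oint_{|t|=1}u^t\,\frac{dt}{t^2}.
\]
Estimate \eqref{eq:edge} holds for $u^t$ uniformly on $|t|=1$. Therefore $KV_j$ exists and equals $\frac1{2\pi\ii}\oint Ku^t\,t^{-2}dt$. By Step 1, both integrals are holomorphic in $(D,v)$.
\end{proof}

\subsection{The slope of the free boundary}\label{sec:slope}
We return to $w$ and to $v$ from \eqref{eq:v}. Let $\beta\in(0,1)$ be the exponent claimed in part (i) of the theorem under consideration. It is arbitrary in Theorem \ref{thm:hom} when $p=\infty$. In every case $A\in C^{0,\beta}$. Let $\alpha\in(0,\beta]$ be any exponent with $g\in C^{1,\alpha}$. After rescaling, $M:=\Phi_g^*A$ satisfies $\|M-I\|_{C^\alpha(B_1^+)}\leq\epsilon$.

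For $1\leq j\leq n$, the function $v_j$ solves the mixed problem for $(M,G_j)$, where $G_j:=\Phi_g^*(\p_jA\,\nabla w-fe_j)$. By (K2), $|\nabla w|\leq C\rho^{1/2}$ on $B_{2\rho}^+(x_0)$ for $x_0\in\Gamma_w$ near $0$ and small $\rho$. H\"older's inequality then gives
\begin{equation}\label{eq:G}
N_\rho(G_j;y_0)\leq C\rho^{1-\frac{n+1}p}\|\nabla A\|_{L^p}+C\rho^{\frac12-\frac{n+1}p}\|f\|_{L^p}\leq C\rho^\beta
\end{equation}
for $y_0\in E$ near $0$. So Proposition \ref{prop:edge} applies to $v_1,\dots,v_n$, uniformly at these points. We write $v':=(v_1,\dots,v_{n-1})$.

\begin{lem}\label{lem:slope}
Near $0$, the functions $Kv_1,\dots,Kv_n$ are continuous, $Kv_n\geq\frac12$, and
\begin{equation}\label{eq:slope}
\nabla g+Kv'/Kv_n=0 .
\end{equation}
Moreover, $S_{x_0,r}\to S^*$ in $\mathcal X$ as $r\to0$ and $x_0\to0$ along $\Gamma_w$.
\end{lem}

\begin{proof}
Continuity follows from \eqref{eq:Khol}. By (K2), $Kv_n(0)=1$ and $Kv'(0)=0$. For $i\leq n-1$, the identity $\p_i\p_nw=\p_n\p_iw$ becomes
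\[
\p_iv_n=\p_nv_i+\p_ig\,\p_nv_n .
\]
By \eqref{eq:edge} and Poincar\'e's inequality, $r^{-1/2}v_j(y_0+r\,\cdot)\to Kv_j(y_0)\,U_{M(y_0)}$ in $H^1(B_1^+)$ as $r\to0$, uniformly in $y_0$. Since $\p_iU_{M(y_0)}=0$, the identity passes to the limit as
\[
0=\big(Kv_i(y_0)+\p_ig(y_0)\,Kv_n(y_0)\big)\,\p_nU_{M(y_0)} .
\]
This is \eqref{eq:slope}.

The same convergence, together with \eqref{eq:UM}, proves the last claim for the components $v_1,\dots,v_n$. For $g$ and $v_0$ it follows from (K1) and (K2).
\end{proof}

\section{Free Boundary Regularity for Analytic and $C^{k,\gamma}$ Metrics}\label{sec:ift}

In this section $A\in C^{1,\alpha}$ and $f\in L^\infty$. We fix $\alpha\in(0,\frac12]$ so small that Lemma \ref{lem:slope} applies and, for part (ii), $\alpha\leq\gamma$.

\subsection{A system for the graph}
Equation \eqref{eq:slope} is overdetermined, so we keep only its divergence.

\begin{defi}\label{def:sol}
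A real pair $S=(g,v)$ with $g\in C^{1,\alpha}(\overline{B_\rho''})$ is an \emph{$(A,f)$-solution in $B_\rho^+$} if
\begin{itemize}
\item $v$ solves the mixed system for $\Phi_g^*\mathcal D(A,f)$ in $B_\rho^+$;
\item in $B_{\rho/2}''$, the coefficients $Kv_1,\dots,Kv_n$ exist and are continuous, $Kv_n\neq0$, and $\dv(\nabla g+Kv'/Kv_n)=0$ weakly.
\end{itemize}
\end{defi}

By Lemma \ref{lem:slope}, $S_{x_0,r}$ is an $(A_{x_0,r},f_{x_0,r})$-solution in $B_1^+$ for small $|x_0|$ and $r$. In general we do not ask that a solution comes from a thin obstacle problem.

The notion is scale invariant. If $S$ is an $(A,f)$-solution in $B_\rho^+$ and $r\leq\rho$, then
\[
S_r:=\big(r^{-1}g(r\,\cdot),\ r^{-3/2}v_0(r\,\cdot),\ r^{-1/2}v_1(r\,\cdot),\dots,r^{-1/2}v_n(r\,\cdot)\big)
\]
is an $(A_r,f_r)$-solution in $B_1^+$, where $A_r:=A(r\,\cdot)$ and $f_r:=r^{1/2}f(r\,\cdot)$. We write $\|S\|_r:=\|S_r\|_{\mathcal X}$, and note that $\|S\|_{r/4}\leq C\|S\|_r$.

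\subsection{Application of the implicit function theorem}
Let $\mathcal H$ be the Banach space of pairs $(P,q)$ of bounded holomorphic functions on $\mathbb B_2\subset\C^{n+1}$, where $P$ takes values in the symmetric matrices and $q$ is scalar.

\begin{prop}\label{prop:main}
There are $\delta,C>0$, depending only on $n$ and $\alpha$, with the following property. Let $(P,q)\in\mathcal H$ be real at real points, with $\|(P-I,q)\|_{\mathcal H}\leq\delta$.
\begin{itemize}
\item[(a)] Let $S=(g,v)$ be a $(P,q)$-solution in $B_1^+$ with $\|S-S^*\|_1\leq\delta$. Then $g|_{B''_\delta}$ extends holomorphically to $\mathbb B_\delta\subset\C^{n-1}$, with $|g|\leq C$. For two such solutions,
\[
\sup_{\mathbb B_\delta}|g-\hat g|\leq C\|S-\hat S\|_1 .
\]
\item[(b)] Let $S$ be an $(A,f)$-solution in $B_1^+$ with $\|S-S^*\|_1\leq\delta$, and assume that
\[
\mu:=\|A-P\|_{C^{1,\alpha}(B_2^+)}+\|f-q\|_{L^\infty(B_2^+)}\leq\delta .
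\]
Then there is a $(P,q)$-solution $\tilde S$ in $B_{1/4}^+$ with $\|\tilde S-S\|_{1/4}\leq C\mu$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: The implicit function.} Fix a real cut-off $\xi\in C_c^\infty(B_{1/4}'')$ with $\xi(0)=1$. Fix a real cut-off $\chi\in C_c^\infty(B_{1/2})$ with $\chi=1$ on $\{|y''|\leq\frac14,\ |z|\leq\frac14\}$. The unknown is a perturbation of the graph,
\[
\psi\in\mathcal Z:=\{\psi\in C^{1,\alpha}(\overline{B_{1/2}''}):\psi=0\mbox{ on }\p B_{1/2}''\}.
\]
The parameter is
\[
\lambda=(a,S,(P,q),\mathcal R)\in\C^{n-1}\times\mathcal X\times\mathcal H\times\mathcal Y,\qquad S=(g,v).
\]
Here $a$ is a translation and $\mathcal R$ is a rough remainder in the coefficients. For $(\psi,\lambda)$ near $(0,\lambda^*)$, where $\lambda^*:=(0,S^*,(I,0),0)$, set
\[
\tau(y''):=y''+\xi(y'')a,\qquad \Psi(y):=\Phi_g(y)+\chi(y)\big(\xi(y'')a+\psi(y'')e_n\big).
\]
The map $\Psi$ is $C^{1,\alpha}$-close to the identity. By (H), the tuple $\Psi^*\mathcal D(P,q)+\mathcal R\in\mathcal Y$ is holomorphic in $(\psi,\lambda)$, and it equals $D^*$ at $(0,\lambda^*)$.

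Let $V=V(\psi,\lambda)$ solve the mixed system for this tuple with $V-v\in H_0^{n+1}$. At $(0,\lambda^*)$ we have $V_n=U$ and $KV_n=1$. By Proposition \ref{prop:holo},
\[
\mathcal E(\psi,\lambda):=\det(D\tau)\,D\tau^{-1}\Big(D\tau^{-T}\nabla(g+\psi)+\frac{KV'}{KV_n}\Big)\in C^\alpha(\overline{B''_{1/2}})^{n-1}
\]
is therefore holomorphic near $(0,\lambda^*)$.

For $X\in C^\alpha(\overline{B''_{1/2}})^{n-1}$, let $TX\in\mathcal Z$ solve $\Delta TX=\dv X$. The operator $T$ is bounded by the Schauder theory for the Laplacian \cite[Theorem 8.34]{GT}. Clearly $TX=0$ if and only if $\dv X=0$.

Now let $\lambda=\lambda^*$, and let $\psi$ be any small element of $\mathcal Z$. The equations for $V_1,\dots,V_{n-1}$ have zero right hand side and zero boundary values, so $V'=0$. Thus
\[
T\mathcal E(\psi,\lambda^*)=T\nabla\psi=\psi .
\]
The holomorphic implicit function theorem \cite[\S15]{Dei} gives a neighborhood $\mathcal U$ of $0$ in $\mathcal Z$ and a holomorphic map $\lambda\mapsto\psi[\lambda]$ near $\lambda^*$, such that
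\begin{equation}\label{eq:ift}
\psi\in\mathcal U\ \mbox{ and }\ \dv\mathcal E(\psi,\lambda)=0\quad\Longleftrightarrow\quad\psi=\psi[\lambda].
\end{equation}
On a smaller neighborhood of $\lambda^*$, the maps $\psi[\lambda]$ and $V(\psi[\lambda],\lambda)$ are bounded and Lipschitz. By uniqueness, they are real when $\lambda$ is real. We choose $\delta$ so small that all parameters below lie in this neighborhood.

\emph{Step 2: Proof of (a).} Let $a$ be real with $|a|<\delta$, and let $\lambda=(a,S,(P,q),0)$. We claim that $\psi[\lambda]=g\circ\tau-g$.

Take $\psi:=g\circ\tau-g$ in the definitions of Step 1. This function is supported in $B_{1/4}''$, and $\|\psi\|_{C^{1,\alpha}}\leq C\|g\|_{C^{1,\alpha}}\leq C\delta$. So $\psi\in\mathcal U$ for small $\delta$. The map $\Theta:=\Phi_g^{-1}\circ\Psi$ is $C^1$-close to the identity, equals the identity outside $B_{1/2}$, and preserves $y_{n+1}$. Moreover,
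\[
\Theta(y)=(\tau(y''),z)\quad\mbox{for }|z|\leq\tfrac14 .
\]
For $|z|>\frac14$ it moves $y_n$ by less than $\frac14$. Hence $\Theta$ is a diffeomorphism of $B_1^+$ which maps $\Lambda_0$ onto itself.

It follows that $v\circ\Theta$ solves the mixed system for $\Theta^*\Phi_g^*\mathcal D(P,q)=\Psi^*\mathcal D(P,q)$, and that $v\circ\Theta-v\in H_0^{n+1}$. By uniqueness $V=v\circ\Theta$, and so $KV=(Kv)\circ\tau$. Since $g+\psi=g\circ\tau$, we obtain
\[
\mathcal E(\psi,\lambda)=\tau^*(\nabla g+Kv'/Kv_n).
\]
This field is divergence free by Definition \ref{def:sol}, and the claim follows from \eqref{eq:ift}.

Evaluating at $y''=0$, where $\tau(0)=a$, we find
\[
g(a)=g(0)+\psi[a,S,(P,q),0](0).
\]
The right hand side is bounded and holomorphic in $a\in\mathbb B_\delta$, and it is Lipschitz in $S$. This proves (a).

\emph{Step 3: Proof of (b).} Let $\mathcal R:=\Phi_g^*\mathcal D(A-P,f-q)$, so that $\|\mathcal R\|_{\mathcal Y}\leq C\mu$. We compare the parameters
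\[
\lambda_1:=(0,S,(P,q),\mathcal R)\quad\mbox{and}\quad\lambda_0:=(0,S,(P,q),0).
\]
At $(\psi,\lambda)=(0,\lambda_1)$ the tuple of Step 1 is $\Phi_g^*\mathcal D(A,f)$. Hence $V=v$ and $\dv\mathcal E=0$ there, which means that $\psi[\lambda_1]=0$. Define
\[
\tilde g:=g+\psi[\lambda_0],\qquad\tilde v:=V(\psi[\lambda_0],\lambda_0),\qquad \tilde S:=(\tilde g,\tilde v).
\]
The Lipschitz bounds give $\|\tilde S-S\|_{1/4}\leq C\mu$. At $(\psi[\lambda_0],\lambda_0)$ we have $\tau=\mathrm{id}$, and $\Psi=\Phi_{\tilde g}$ in $B_{1/4}^+$. Thus $\tilde S$ is a $(P,q)$-solution in $B_{1/4}^+$.
\end{proof}

\subsection{Analyticity and H\"older regularity}

\begin{proof}[Proof of Theorems \ref{thm:hom} (iii) and \ref{thm:inhom} (iii)]
As $r\to0$, we have $(A_{0,r},f_{0,r})\to(I,0)$ in $\mathcal H$. By Lemma \ref{lem:slope}, also $S_{0,r}\to S^*$. For small $r$, Proposition \ref{prop:main} (a) shows that $r^{-1}g(r\,\cdot)$ is analytic near $0$.
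\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:hom} (ii) and \ref{thm:inhom} (ii)]
Let $s:=k+\gamma$ in Theorem \ref{thm:hom} and $s:=k+\gamma-\frac12$ in Theorem \ref{thm:inhom}. We must show that $g\in\mathcal C^\sigma$ with $\sigma:=1+s$.

Fix $x_0\in\Gamma_w$ near $0$ and translate it to the origin, so that $S_r=S_{x_0,r}$. None of the constants below depends on $x_0$.

\emph{Step 1: Analytic approximations.} Let $P$ be the Taylor polynomial of $A$ at $x_0$ of degree $k$, and $q$ that of $f$ of degree $k-1$. For small $r$,
\[
\|A_r-P_r\|_{C^{1,\alpha}(B_2^+)}\leq Cr^{k+\gamma},\qquad\|f_r-q_r\|_{L^\infty(B_2^+)}\leq Cr^{k+\gamma-\frac12},
\]
and the second norm vanishes if $f=0$. Thus their sum is at most $Cr^s$. If $|x_0|$ and $r$ are small, then also $\|(P_r-I,q_r)\|_{\mathcal H}\leq\delta$, and $\|S_r-S^*\|_1\leq\delta/2$ by Lemma \ref{lem:slope}.

Put $r_j:=4^{-j}r_0$, with $r_0$ small. We apply Proposition \ref{prop:main} (b) at the scale $4r_j$ and scale back. This gives $(P,q)$-solutions $S^j=(g^j,v^j)$ in $B_{r_j}^+$ with
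\[
\|S^j-S\|_{r_j}+\|S^j-S\|_{r_{j+1}}\leq Cr_j^s\leq\delta/2 .
\]
In particular,
\begin{equation}\label{eq:real}
|g-g^j|\leq Cr_j^\sigma\quad\mbox{in }B''_{r_j}.
\end{equation}
By Proposition \ref{prop:main} (a) at the scale $r_j$, the function $g^j$ is bounded and holomorphic in $\mathbb B_{\delta r_j}$. At the scale $r_{j+1}$, the same statement applies to both $S^j$ and $S^{j+1}$. It yields
\begin{equation}\label{eq:complex}
|g^{j+1}-g^j|\leq Cr_j^\sigma\quad\mbox{in }\mathbb B_{\delta r_{j+1}}.
\end{equation}

\emph{Step 2: Summation.} Fix an integer $m>\sigma$. Write $g^j=g^0+\sum_{l<j}(g^{l+1}-g^l)$ and apply Cauchy's estimates to each term. By \eqref{eq:complex},
\[
|D^mg^j|\leq C+C\sum_{l<j}r_l^{\sigma-m}\leq Cr_j^{\sigma-m}\quad\mbox{in }B''_{\delta r_j/2}.
\]
Given a small $h\in\R^{n-1}\setminus\{0\}$, take the largest $j$ with $2m|h|\leq\delta r_j$. Then $r_j$ is comparable to $|h|$. With \eqref{eq:real} we obtain
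\[
|\Delta_h^mg(0)|\leq2^m\sup_{B''_{r_j}}|g-g^j|+C|h|^m\sup_{B''_{\delta r_j/2}}|D^mg^j|\leq C|h|^\sigma .
\]
Since $x_0$ was arbitrary, $g$ is locally in $\mathcal C^\sigma$.
\end{proof}

The following example is not needed for the proofs. It explains the Zygmund class in Theorem \ref{thm:inhom} (ii).

\begin{example}[$\gamma=\frac12$]\label{ex:half}
Let $n=2$ and $A=I$. In a small half ball define
\[
d(x):=x_2-x_1|x|,\qquad Z:=d+\ii x_3\,|(\p_1d,\p_2d)|,\qquad w:=\Ree Z^{3/2}.
\]
On $\{x_3=0\}$ we have $\p_3d=0$ and $w=d_+^{3/2}$, and the Signorini conditions hold. The origin is a regular point. The free boundary is the curve $x_2=x_1|x_1|(1-x_1^2)^{-1/2}$, which is not $C^2$.

On the other hand, $|D^2Z|\leq C$, $|D^3Z|\leq C|x|^{-1}$, and $|Z|$ is comparable to $\dist(x,\Gamma_w)\leq|x|$. The Lipschitz function $\nabla Z\cdot\nabla Z$ vanishes on $\{x_3=0\}$, so it is $O(|Z|)$. Hence
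\[
f:=\Delta w=\Ree\big(\tfrac34Z^{-1/2}\,\nabla Z\cdot\nabla Z+\tfrac32Z^{1/2}\Delta Z\big)
\]
satisfies $|f|\leq C|Z|^{1/2}$ and $|\nabla f|\leq C|Z|^{-1/2}$. It follows that $f\in C^{0,1/2}$. So for $k=1$ and $\gamma=\frac12$ the free boundary need not be $C^{k+1}$.
\end{example}

\section{$W^{1,p}$ Metrics}\label{sec:sob}

The remaining statements follow from the linear theory alone.

\begin{proof}[Proof of Theorems \ref{thm:hom} (i) and \ref{thm:inhom} (i)]
We use the notation of Section \ref{sec:slope}. It suffices to show that $g\in C^{1,\alpha}$ near $0$, with $\alpha<\beta$, implies $g\in C^{1,\alpha'}$ near $0$, where $\alpha':=\min\{2\alpha,\beta\}$. Finitely many such steps reach $\beta$.

Fix $i\leq n-1$ and $y_0\in E$ near $0$, and set
\[
u:=v_i+\p_ig(y_0)\,v_n,\qquad G:=G_i+\p_ig(y_0)\,G_n .
\]
Then $u$ solves the mixed problem for $(M,G)$, and \eqref{eq:slope} gives
\begin{equation}\label{eq:Ku}
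Ku=\big(\p_ig(y_0)-\p_ig\big)\,Kv_n .
\end{equation}
In particular $Ku(y_0)=0$, so that $N_\rho(\nabla u;y_0)\leq C\rho^\alpha$ by \eqref{eq:edge}.

The function $u$ also solves the mixed problem for the constant matrix $M(y_0)$ and the field $\tilde G:=G+(M-M(y_0))\nabla u$. By \eqref{eq:G} and the last bound,
\[
N_\rho(\tilde G;y_0)\leq C\rho^\beta+C\rho^{2\alpha}\leq C\rho^{\alpha'} .
\]
As $M(y_0)$ is close to $I$, Proposition \ref{prop:edge} applies with the exponent $\alpha'$. Using $Ku(y_0)=0$ again, we get $N_\rho(\nabla u;y_0)\leq C\rho^{\alpha'}$.

Finally, let $y_1\in E$ be such that $R:=|y_1-y_0|$ is small. We apply Proposition \ref{prop:edge} in $B_R^+(y_1)$, with the exponent $\alpha$ and the data $(M,G)$. By \eqref{eq:G},
\[
|Ku(y_1)|\leq C\big(N_{2R}(\nabla u;y_0)+R^\beta\big)\leq CR^{\alpha'}.
\]
Since $Kv_n\geq\frac12$, identity \eqref{eq:Ku} yields $|\p_ig(y_1)-\p_ig(y_0)|\leq C|y_1-y_0|^{\alpha'}$. The constants are uniform in $y_0$.
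\end{proof}

\section{Appendix}

It remains to prove Proposition \ref{prop:edge}. We begin with a well-known fact about the Laplacian; compare the linear classification lemma in \cite{RS}.

\begin{lem}\label{lem:harm}
Let $h$ solve the mixed problem for $(I,0)$ in $B_1^+$. Then there is $d\in\C$ with $|d|\leq CN_1(\nabla h)$ such that
\[
N_\theta(\nabla h-d\nabla U)\leq\theta\,N_1(\nabla h)\quad\mbox{for all }\theta\in(0,1].
\]
\end{lem}

\begin{proof}
Consider the Laplacian on the upper half sphere, with Dirichlet conditions on $\Lambda_0$ and Neumann conditions on the rest of the equator. Choose an orthonormal basis of eigenfunctions, and write the eigenvalues as $\mu_l(\mu_l+n-1)$ with $0<\mu_1\leq\mu_2\leq\cdots$. Let $h_l$ be the extension of the $l$-th eigenfunction which is homogeneous of degree $\mu_l$.

Separation of variables gives $h=\sum_lc_lh_l$, since the other radial solutions $\rho^{1-n-\mu_l}$ have infinite energy. The gradients $\nabla h_l$ are orthogonal in each $L^2(B_\theta^+)$, and $N_\theta(\nabla h_l)=\theta^{\mu_l-1/2}N_1(\nabla h_l)$. As $U$ is positive, $h_1$ is a multiple of $U$ and $\mu_1=\frac12<\mu_2$. So the lemma holds with $dU=c_1h_1$, once we know that $\mu_2\geq\frac32$.

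Suppose that $\mu_l<\frac32$, and let $i\leq n-1$. The problem is invariant under translations along $E$. By difference quotients and Caccioppoli's inequality, $\p_ih_l$ is again an $H^1_{loc}$ solution. It is homogeneous of degree less than $\frac12$, so its expansion is zero. Thus $h_l$ depends only on $z$. It is then a multiple of $\Ree(y_n+\ii y_{n+1})^{\mu_l}$ with $\mu_l\in\{\frac12,\frac32,\dots\}$, which forces $l=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:edge}]
Replacing $u$ by $R^{-1/2}u(y_0+R\,\cdot)$, we may assume that $y_0=0$ and $R=1$. Write $U_0:=U_{M(0)}$.

\emph{Step 1: One step of decay.} Let $c\in\C$ and $\rho\leq1$. Put $\tilde u:=u-cU_0$ and $e:=N_\rho(\nabla\tilde u)$. Then $\tilde u$ solves the mixed problem for $(I,\tilde F)$, where
\[
\tilde F:=(M-I)\nabla\tilde u+c\,(M-M(0))\nabla U_0+F .
\]
By the hypotheses,
\[
N_\rho(\tilde F)\leq C\epsilon e+C(\epsilon|c|+L)\rho^\alpha .
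\]
Let $h$ solve the mixed problem for $(I,0)$ in $B_\rho^+$ with $h-\tilde u\in H_0$. The energy estimate gives $N_\rho(\nabla h)\leq e$ and $N_\rho(\nabla h-\nabla\tilde u)\leq N_\rho(\tilde F)$. Let $d$, with $|d|\leq Ce$, be given by Lemma \ref{lem:harm} at the scale $\rho$. We decompose
\[
u-(c+d)U_0=(h-dU)+d(U-U_0)+(\tilde u-h)
\]
and use \eqref{eq:UM} for the middle term. This gives
\[
N_{\theta\rho}\big(\nabla u-(c+d)\nabla U_0\big)\leq\theta e+C\epsilon e+\theta^{-n/2}N_\rho(\tilde F).
\]
Fix $\theta$ with $\theta\leq\frac14\theta^\alpha$. For small $\epsilon$, the right hand side is at most
\[
\tfrac12\theta^\alpha e+C_1(\epsilon|c|+L)\rho^\alpha,\qquad C_1=C_1(n,\alpha).
\]

\emph{Step 2: Iteration.} Starting from $c_0=0$, Step 1 produces numbers $c_j$ such that $e_j:=N_{\theta^j}(\nabla u-c_j\nabla U_0)$ satisfies
\[
e_0\leq L,\qquad e_{j+1}\leq\tfrac12\theta^\alpha e_j+C_1(\epsilon|c_j|+L)\theta^{j\alpha},\qquad|c_{j+1}-c_j|\leq Ce_j .
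\]
Let $C_2:=1+4C_1\theta^{-\alpha}$. We claim that $e_j\leq C_2L\theta^{j\alpha}$ for all $j$. If this holds up to the index $j$, then $|c_j|\leq CC_2L/(1-\theta^\alpha)$. Hence $\epsilon|c_j|\leq L$, provided that $\epsilon$ is small in terms of $n$ and $\alpha$. The recursion then gives the claim for $j+1$.

Consequently, $c_j$ converges to some $b$ with $|b-c_j|\leq CL\theta^{j\alpha}$. Therefore $|b|\leq CL$, and
\[
N_\rho(\nabla u-b\nabla U_0)\leq CL\rho^\alpha\quad\mbox{for all }\rho\leq1 .
\]

\emph{Step 3: Traces.} The function $u-bU_0$ vanishes on $\Lambda_0$. The trace and Poincar\'e inequalities, together with \eqref{eq:UM}, yield
\[
\rho^{-1/2}\fint_{B_\rho'}|u-b\,(y_n)_+^{1/2}|\leq CN_\rho(\nabla u-b\nabla U_0).
\]
This proves \eqref{eq:edge} and shows that $b=Ku(0)$. For \eqref{eq:Khol}, let $\rho:=|y_1-y_0|$. Use the trace part of \eqref{eq:edge} on $B_\rho'(y_1)$ and on the larger ball $B_{2\rho}'(y_0)$, and apply the triangle inequality on $B_\rho'(y_1)$.
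\end{proof}

\end{document}
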